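# A short proof of the Glendinning–Sidorov theorem on the doubling map with a hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glendinning and Sidorov determined the holes $(a,b)\ni\frac12$ for which the survivor set of the doubling map has positive Hausdorff dimension. We give a short, self-contained proof of their theorem, including the explicit formula for the threshold and the behaviour at the threshold. We compute the dimension exactly for a countable family of holes, whose survivor sets are essentially self-similar with two branches. Every other hole is compared with these by inclusion.

## 1. Introduction

Let $Tx=2x$ on $[0,\frac12]$ and $Tx=2x-1$ on $(\frac12,1]$. Put

$$\mathcal J(a,b)=\{x\in[0,1]: T^nx\notin(a,b)\text{ for all }n\ge0\},$$

$$\chi(a)=\sup\{b\in[a,1]:\mathcal J(a,b)\text{ is uncountable}\}.$$

We identify an infinite binary word with the number it represents. For a finite word $w$ we write $|w|$ for its length and $0.w$ for the number $w0^\infty$.

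### The theorem

A finite word $w$ is *cyclically balanced* if the numbers of ones in any two equally long factors of $w^\infty$ differ by at most one. For $r=p/q\in(0,1)$ in lowest terms, consider the cyclically balanced words of length $q$ with $p$ ones. Let $\omega_r^-$ be the lexicographically largest that begins with $0$, and $\omega_r^+$ the smallest that begins with $1$. Let $\rho_r$ be the substitution $0\mapsto\omega_r^-$, $1\mapsto\omega_r^+$.

For $r_1,r_2,\ldots\in\mathbb Q\cap(0,1)$ put

$$s_n=\rho_{r_1}\cdots\rho_{r_n}(0),\qquad t_n=\rho_{r_1}\cdots\rho_{r_n}(1),\qquad Q_n=|s_n|=|t_n|,$$

$$\Delta(r_1,\dots,r_n)=[s_n^\infty,\,s_nt_n^\infty],\qquad \widetilde\Delta(r_1,\dots,r_n)=[s_nt_ns_n^\infty,\,s_nt_n^\infty].$$

For $n=0$ this gives $s_0=0$, $t_0=1$ and $\widetilde\Delta=[\frac14,\frac12]$. For $n\ge1$ put

$$\mathcal S_n(r_1,\dots,r_{n-1})=\widetilde\Delta(r_1,\dots,r_{n-1})\setminus\bigcup_{r_n}\Delta(r_1,\dots,r_n).$$

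**Theorem 1** (Glendinning–Sidorov [GS, Theorems 1.2 and 2.13]). *For $0<a<\frac12<b<1$,*

$$\dim_H\mathcal J(a,b)>0\iff b<\chi(a).$$

*If $a\le\frac14$, then $\chi(a)\le\frac12$. Every $a\in(\frac14,\frac12)$ is covered by one of the following cases.*

*(i) If $a\in[s_n^\infty,s_nt_ns_n^\infty]$ with $n\ge1$, then $\chi(a)=t_ns_n^\infty$. Moreover, $\chi$ is strictly smaller to the left of this interval and strictly larger to the right.*

*(ii) If $a\in\mathcal S_1$, then $\chi(a)=a+\frac14$.*

*(iii) If $a\in\mathcal S_n(r_1,\dots,r_{n-1})$ with $n\ge2$, then $\chi(a)=a+(1-2^{-Q_{n-1}})(0.t_{n-1}-0.s_{n-1})$.*

*(iv) If $a\in\widetilde\Delta(r_1,\dots,r_n)$ for all $n$, then $a=\lim 0.s_n$ and $\chi(a)=\lim 0.t_n$.*

### Previous proofs

The proof in [GS] takes the equivalence in Theorem 1 from Labarca and Moreira [LM, Theorem 2] and then computes $\chi$. The computation uses Sidorov's results on Sturmian holes [Si], a theory of extremal pairs of words, a separate construction of subshifts of positive entropy, and order and counting properties of balanced words.

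The simplest treatment I know is that of Komornik, Steiner and Zou [KSZ, Theorem 2.5], which builds on [St]. They replace the $\rho_r$ by three substitutions $L,M,R$. Their description uses the limit words of infinite sequences of these substitutions, and separates primitive sequences from those ending in $L^\infty$ or $R^\infty$. It also decides exactly when the survivor set is trivial or countable, which goes beyond Theorem 1.

More recently, Lu, Steiner and Zou [LSZ] obtained a general dimension formula from kneading series, and Glendinning and Hege [GH] treated maps with decreasing branches.

### What is new

We use the three substitutions of [KSZ] as moves on finite words. A *pair* is any $\langle s,t\rangle$ obtained from the *root* $\langle0,1\rangle$ by finitely many of the moves

$$L:\langle s,t\rangle\mapsto\langle s,ts\rangle,\qquad M:\langle s,t\rangle\mapsto\langle st,ts\rangle,\qquad R:\langle s,t\rangle\mapsto\langle st,t\rangle .$$

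These three pairs are the *children* of $\langle s,t\rangle$. The *gap* of $\langle s,t\rangle$ is the open interval $(st^\infty,ts^\infty)$. We first prove the following form of the theorem.

**Theorem 2.** *For $0<a<\frac12<b<1$ the following are equivalent:*

- *$\dim_H\mathcal J(a,b)>0$;*
- *$b<\chi(a)$;*
- *$(a,b)$ is contained in the gap of some pair.*

*If $b>\chi(a)$, then every point of $\mathcal J(a,b)$ is rational.*

The contribution of this paper is the proof, which is simpler in three ways.

1. **One computation gives both directions.** Proposition 3 finds the exact dimension when the hole is a gap. Positive dimension below the threshold and zero dimension at the threshold both follow by inclusion. We need no entropy theory, continuity theorem or complexity estimate for limit words.
2. **Admissibility is a single inequality.** We treat words as increasing maps. The lexicographic arguments about extremal words are then replaced by the inequality (3), whose proof takes a few lines.
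3. **There are only two cases.** A descent through the pairs either stops or does not. Sturmian, Thue–Morse-like and non-primitive parameters are handled together, and the expansions of $a$ and $b$ are never analysed.

The idea of renormalising by two words comes from the theory of Lorenz maps; see [GPTT]. Holes of the form $(st^\infty,ts^\infty)$ occur in [BSV, Lemma 8] and [LSZ, Theorem 1.6] in connection with entropy plateaus. The value in Proposition 3 for $\langle01,10\rangle$ is noted in [LSZ].

Sections 2 and 3 prove Theorem 2 and compute $\chi$. The only result they quote is Moran's formula for the dimension of a self-similar set. Section 4 translates the answer into the notation of Theorem 1, using textbook facts about fractions and balanced words.

## 2. The survivors of a gap

Rational points affect neither dimension nor countability, so we discard them. For an open interval $H=(a,b)$, let $J(H)=J(a,b)$ be the set of *irrational* points of $\mathcal J(a,b)$. Enlarging $H$ shrinks $J(H)$.

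We regard a nonempty word $w$ as the increasing contraction

$$w(y)=0.w+2^{-|w|}y .$$

Concatenation is composition, $w^\infty$ is the fixed point of $w$, and $vw^\infty=v(w^\infty)$. For $0<y<1$, applying $T$ to $w(y)$ deletes the first letter of $w$. "By symmetry" refers to $x\mapsto1-x$, which exchanges $0$ with $1$, the roles of $s$ and $t$, and $L$ with $R$.

For a pair $\langle s,t\rangle$ put

$$I=(s^\infty,t^\infty),\qquad G=(st^\infty,ts^\infty).$$

Since $s$ begins with $0$ and $t$ begins with $1$, we have

$$s^\infty<st^\infty\le\tfrac12\le ts^\infty<t^\infty .$$

So, apart from rational endpoints, $I$ is the disjoint union of $s(I)$, $G$ and $t(I)$, in that order. Also $s(y)<y<t(y)$ on $I$.

The maps $st$ and $ts$ send $\overline I$ into $I$, so $(st)^\infty\in s(I)$ and $(ts)^\infty\in t(I)$. Using primes for the objects attached to any child, we get

$$G\subset\big((st)^\infty,(ts)^\infty\big)\subset I'\subset I. \tag{1}$$

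Let $K\subset I$ be the set of irrationals whose binary expansion is a concatenation of the blocks $s$ and $t$. Up to a countable set, $K$ is the self-similar set of the maps $s$ and $t$. These maps send the open interval $I$ onto disjoint subsets of itself. Hence Moran's formula [F, Theorem 9.3] gives $\dim_HK=d$, where $d=d(s,t)$ solves

$$2^{-d|s|}+2^{-d|t|}=1 .$$

This equation implies $1\le 2^{-d}+2^{-d|st|/2}$. Therefore

$$d(s,t)>0,\qquad\text{and}\qquad d(s,t)\to0\ \text{ as }\ |st|\to\infty. \tag{2}$$

**Proposition 3.** *For every pair,*

$$K\subset J(G)\subset\bigcup_{n\ge0}T^{-n}K .$$

*Consequently $\dim_HJ(G)=d(s,t)$.*

*Proof. First inclusion.* We claim that

$$\text{each nonempty suffix $w$ of $s$ or $t$ satisfies $w\le s$ on $I$, or $w\ge t$ on $I$.} \tag{3}$$

This is trivial at the root. Assume it for $\langle s,t\rangle$, and let $\langle s',t'\rangle$ be a child. On $I\supset I'$ we have $s\le s'$ and $t'\le t$, so the suffixes of $s$ and $t$ still have the property.

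By symmetry, it remains to treat $wt$, where $s'=st$ and $w$ is a nonempty suffix of $s$. If $w\le s$ on $I$, then $wt\le st=s'$ on $I$, because $t(I)\subset I$. If $w\ge t$ on $I$, then $wt\ge w\ge t\ge t'$ on $I$. This proves (3).

Every iterate of a point of $K$ has the form $w(y)$, with $w$ as in (3) and $y\in K$. So it is at most $s(y)<st^\infty$ or at least $t(y)>ts^\infty$. Hence $K\subset J(G)$.

*Second inclusion.* At the root, $K$ contains all irrationals of $[0,1]$. Assume the inclusion for $\langle s,t\rangle$. We first show that every irrational orbit meets $H=((st)^\infty,(ts)^\infty)$.

By assumption, such an orbit meets $G\subset H$ or enters $K$. In the latter case its sequence of blocks contains $stt$ or $tss$. Otherwise that sequence would be constant or eventually alternating, and the point would be rational. So the orbit meets $stt(I)$ or $tss(I)$. Since $t(I)$ lies to the right of the fixed point of $st$, we have $stt(I)\subset((st)^\infty,\frac12)\subset H$. By symmetry $tss(I)\subset H$.

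Now take a child and a point $x\in J(G')$. By (1), the orbit of $x$ contains some $y\in I'$. As $y\notin G'$, we have $y=s'(y_1)$ or $y=t'(y_1)$, where $y_1\in I'$ is a later point of the orbit. The same applies to $y_1$, and so on. Thus $y\in K'$, which completes the induction.

The dimension follows because $T^{-n}K$ is a finite union of similar copies of $K$. ∎

## 3. The threshold

By Proposition 3 and (2), a hole contained in a gap has a survivor set of positive dimension.

**Lemma 4.** *Let $\langle s,t\rangle$ be a pair and let $a\le\frac12\le b$.*

*(a) If $a\le sts^\infty$, then $J(a,ts^\infty)=\varnothing$. If $a>sts^\infty$, then $(a,ts^\infty)$ is contained in a gap.*

*(b) If $b\ge tst^\infty$, then $J(st^\infty,b)=\varnothing$. If $b<tst^\infty$, then $(st^\infty,b)$ is contained in a gap.*

*Proof.* If $a\le sts^\infty$, the hole $(a,ts^\infty)$ contains both $G$ and $st(I)=(sts^\infty,st^\infty)$. An irrational orbit that avoids $G$ enters $K$. Its sequence of blocks is not eventually constant, so it contains $st$. Hence the orbit meets $st(I)$.

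Applying $L$ to $\langle s,t\rangle$ a total of $k$ times gives the pair $\langle s,ts^k\rangle$, whose gap is $(s(ts^k)^\infty,\,ts^\infty)$. The left endpoint tends to $sts^\infty$ as $k\to\infty$. This proves (a), and (b) follows by symmetry. ∎

### The descent

Attach to each pair the interval

$$A\langle s,t\rangle=(sts^\infty,\,st^\infty].$$

Write $u=st$ and $v=ts$, so that $sv^\infty=u^\infty$ and $tu^\infty=v^\infty$. Then $A\langle s,t\rangle$ splits into four consecutive intervals:

$$A\langle s,t\rangle=\underbrace{(sts^\infty,u^\infty]}_{A\langle s,v\rangle}\ \cup\ \underbrace{(u^\infty,uvu^\infty]}_{P\langle s,t\rangle}\ \cup\ \underbrace{(uvu^\infty,uv^\infty]}_{A\langle u,v\rangle}\ \cup\ \underbrace{(uv^\infty,st^\infty]}_{A\langle u,t\rangle}. \tag{4}$$

At the root, this cuts $(\frac14,\frac12]$ at $\frac13$, $\frac{19}{48}$ and $\frac5{12}$.

Given $a\in(\frac14,\frac12)$, start at the root. At the pair $\langle s,t\rangle$, stop if $a\in P\langle s,t\rangle$. Otherwise move to the child whose interval contains $a$. We call this the *descent* of $a$. It visits exactly the pairs with $a\in A\langle s,t\rangle$.

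### Proof of Theorem 2

If $a\le\frac14$, Lemma 4(a) at the root gives $J(a,\frac12)=\varnothing$. So $\chi(a)\le\frac12$, all survivors are rational, and all three conditions fail.

Let $a>\frac14$. It suffices to show that $(a,b)$ lies in a gap when $b<\chi(a)$, that $J(a,b)=\varnothing$ when $b>\chi(a)$, and that $\dim_HJ(a,\chi(a))=0$.

*Case 1: the descent stops at $\langle s,t\rangle$.* We use only that $u^\infty\le a\le uvu^\infty$. By Lemma 4(b) for $\langle s,v\rangle$, the hole $(a,b)\subset(u^\infty,b)$ lies in a gap whenever $b<vsv^\infty=vu^\infty$. By Lemma 4(a) for $\langle u,v\rangle$, we have $J(a,vu^\infty)=\varnothing$. This proves the three claims, and shows that for every pair

$$\chi(a)=vu^\infty\qquad\text{for all }a\in[u^\infty,uvu^\infty]. \tag{5}$$

*Case 2: the descent never stops.* Each visited pair satisfies $sts^\infty<a\le st^\infty$. By Lemma 4, the hole $(a,ts^\infty)$ lies in a gap, and $J(a,tst^\infty)=\varnothing$. Hence

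$$ts^\infty\le\chi(a)\le tst^\infty. \tag{6}$$

These bounds are the endpoints of $ts(I)$, whose length is at most $2^{-|st|}$. So both bounds tend to $\chi(a)$ along the descent, which proves the first two claims.

Finally, $(a,\chi(a))$ contains the gap of every visited pair. Proposition 3 and (2) give

$$\dim_HJ(a,\chi(a))\le d(s,t)\longrightarrow0 .\qquad ∎$$

### The value of $\chi$ in Case 2

The maps $st$ and $ts$ have the same slope, so

$$\delta\langle s,t\rangle=ts(y)-st(y)$$

does not depend on $y$. Replacing $y$ by $s(y)$ or $t(y)$ shows that *the moves $L$ and $R$ preserve $\delta$*. Taking $y=0$ gives

$$\delta\langle s,t\rangle=(1-2^{-Q})(0.t-0.s)\qquad\text{if }|s|=|t|=Q. \tag{7}$$

In particular, $\delta=\frac14$ at the root, and the move $M$ multiplies $\delta\langle s,t\rangle$ by $1-2^{-|st|}$.

In Case 2 we have $a\in st(\overline I)$, and (6) says that $\chi(a)\in ts(\overline I)=st(\overline I)+\delta\langle s,t\rangle$. Therefore

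$$\chi(a)=a+\lim\delta\langle s,t\rangle, \tag{8}$$

where the limit is taken along the descent. Formulas (5) and (8) determine $\chi$ on all of $(\frac14,\frac12)$.

## 4. Translation into balanced words

We use three standard facts.

**(F1)** Start with $\frac01,\frac11$ and repeatedly replace one of the two fractions by their mediant. All mediants obtained are in lowest terms, and every rational in $(0,1)$ occurs. This is the Stern–Brocot tree [GKP, §4.5].

**(F2)** An infinite binary word that is not balanced has factors $0z0$ and $1z1$ for some possibly empty word $z$ [Lo, Proposition 2.1.3].

**(F3)** The cyclically balanced words $w$ of length $q$ with $p$ ones are cyclic permutations of one another.

To see (F3), note that the factors of $w^\infty$ of length $k$ contain $kp/q$ ones on average, so each contains $\lfloor kp/q\rfloor$ or $\lceil kp/q\rceil$. Delete a prefix, of length $j$ say, whose number of ones minus $jp/q$ is maximal. In what remains, the prefix of length $k$ has $\lfloor kp/q\rfloor$ ones for every $k$, and this determines the word.

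The next lemma is a version of the classical recursive construction of balanced words; compare [Lo, Chapter 2].

**Lemma 5.** *The pairs obtained from the root by any number of moves $L,R$ followed by one move $M$ are exactly the pairs $\langle\omega_r^-,\omega_r^+\rangle$ with $r\in\mathbb Q\cap(0,1)$.*

*Proof.* Let $\langle s,t\rangle$ be reached by moves $L,R$, and put $u=st$, $v=ts$. Each such move replaces the proportion of ones in one of the two words by the mediant of the two proportions. By (F1), $u$ has length $q$ and $p$ ones with $p,q$ coprime, and every $p/q\in(0,1)$ occurs.

We have $u^\infty=s(v^\infty)$ and $v^\infty=t(u^\infty)$. So every point of the $T$-cycle of $u^\infty$ is $w(y)$, with $w$ as in (3) and $y\in\{u^\infty,v^\infty\}\subset I$. By (3), this point is at most $s(v^\infty)=u^\infty$ or at least $t(u^\infty)=v^\infty$. Thus, among the cyclic permutations of $u$, the largest beginning with $0$ is $u$ and the smallest beginning with $1$ is $v$. By (F3), it remains to show that $u^\infty$ is balanced.

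The largest point of the cycle is the image of a point below $\frac12$, so it is at most $2u^\infty$. Likewise the smallest is at least $2v^\infty-1$. Since

$$v^\infty-u^\infty>v(u^\infty)-u(u^\infty)=\delta\langle s,t\rangle=\tfrac14,$$

the cycle has diameter less than $\frac12$. Factors $0z0$ and $1z1$ would give one point of the cycle that is at most $0z(\frac12)$, and another that is at least $1z(\frac12)=0z(\frac12)+\frac12$. So $u^\infty$ is balanced by (F2). ∎

The moves commute with applying a substitution to both words. Applying $\rho_{r_1}\cdots\rho_{r_{n-1}}$ to Lemma 5 therefore gives:

$(*)$ *As $r_n$ varies, the $\langle s_n,t_n\rangle$ are exactly the pairs obtained from $\langle s_{n-1},t_{n-1}\rangle$ by any number of moves $L,R$ followed by one move $M$.*

If $\langle u,v\rangle=\langle s_n,t_n\rangle$ in (4), then $\Delta(r_1,\dots,r_n)$ is the closure of the union of the two middle intervals. The closure of $A\langle s_n,t_n\rangle$ is $\widetilde\Delta(r_1,\dots,r_n)$.

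### Proof of Theorem 1

The equivalence and the case $a\le\frac14$ were proved in Section 3.

The four cases are exhaustive by their definitions. A point of $\widetilde\Delta(r_1,\dots,r_{n-1})$ lies in $\mathcal S_n(r_1,\dots,r_{n-1})$, in some $[s_n^\infty,s_nt_ns_n^\infty]$, or in some $\widetilde\Delta(r_1,\dots,r_n)$. Start with $n=1$ and repeat whenever the last alternative holds.

*(i)* By $(*)$, $\langle s_n,t_n\rangle=\langle u,v\rangle=\langle st,ts\rangle$ for some pair $\langle s,t\rangle$. So (5) gives the value of $\chi$.

If $a>uvu^\infty$, Lemma 4(a) puts $(a,vu^\infty)$ in a gap. Hence $\chi(a)>vu^\infty$ by Theorem 2.

If $a<u^\infty$, consider the pairs $\langle w_k,v\rangle$ with $w_k=sv^k$, obtained from $\langle s,v\rangle$ by moves $R$. The points $w_kvw_k^\infty$ tend to $sv^\infty=u^\infty$, so they exceed $a$ for large $k$. Lemma 4(a) then gives $\chi(a)\le vw_k^\infty$. This is less than $vu^\infty$, because $w_k^\infty<w_kv^\infty=u^\infty$.

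*(ii) and (iii)* By (7), both statements say that $\chi(a)=a+\delta\langle s_{n-1},t_{n-1}\rangle$.

If $a$ is the left endpoint $s_{n-1}t_{n-1}s_{n-1}^\infty$ of $\widetilde\Delta(r_1,\dots,r_{n-1})$, then $n\ge2$. In this case (i) gives $\chi(a)=t_{n-1}s_{n-1}^\infty$, which is the required value.

Otherwise the descent of $a$ visits $\langle s_{n-1},t_{n-1}\rangle$. From there on, the first stop or move $M$ would put $a$ in some $\Delta(r_1,\dots,r_n)$, by (4) and $(*)$. This is excluded, so the descent continues forever by moves $L$ and $R$. These preserve $\delta$, and (8) gives the formula.

*(iv)* By (4) and $(*)$, we have $\widetilde\Delta(r_1,\dots,r_{n+1})\subset A\langle s_n,t_n\rangle$. So the descent of $a$ visits every $\langle s_n,t_n\rangle$. Hence $a\in s_n([0,1])$, and $\chi(a)\in t_n([0,1])$ by (6). Let $n\to\infty$. ∎

The sharp constant of [GS] also follows directly.

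**Corollary 6.** 

$$\min_{1/4<a<1/2}\big(\chi(a)-a\big)=\frac14\prod_{n\ge1}\big(1-2^{-2^n}\big)\approx0.175092 .$$

*Proof.* Call the right side $\delta_*$. In any sequence of moves, the $n$th move $M$ produces words of some length $Q\ge2^n$ and multiplies $\delta$ by $1-2^{-Q}$. So $\delta\ge\delta_*$ for every pair.

In Case 1, (5) gives $\chi(a)-a\ge vu^\infty-uvu^\infty=\delta\langle u,v\rangle\ge\delta_*$. In Case 2, (8) gives the same bound. Equality holds at the common point of the nested intervals $\widetilde\Delta(\frac12,\dots,\frac12)$, whose descent is $MMM\cdots$. ∎
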